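\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the dimension gap]{A short proof of the dimension gap for Brownian loop soup clusters in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Ding proved that the clusters of the Brownian loop soup of intensity $1/2$ in $\R^3$ have upper box-counting dimension below $5/2$, the dimension of their metric graph counterparts. We derive their theorem from Lupu's coupling and classical random walk estimates, without using pivotal loops or any arm estimate for the metric graph. The main step shows that the square root of the capacity of a discrete loop cluster is integrable. This moment is infinite on the metric graph, and submultiplicativity turns the difference into a gap between exponents.
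\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the clusters formed by a Poisson collection of loops in three dimensions. We work on $\Omega\in\{\R^3,\Z^3\}$ with the process generated by the Laplacian. On $\R^3$ it is a Brownian motion, whose speed has no effect on the clusters. On $\Z^3$ it is the walk that jumps to each neighbor at rate $1$. If $p_t$ is its transition density and $\PP^t_{x,x}$ is the law of its bridge from $x$ to $x$ of duration $t$, the loop measure is
\[
\mu^{\Omega}:=\int_\Omega dx\int_0^\infty \frac{dt}{t}\,p_t(x,x)\,\PP^t_{x,x},
\]
where $dx$ is the Lebesgue or the counting measure. We write $T_\ell$ for the duration of a loop $\ell$, and use $\ell$ also for its range.

The Brownian loop soup $\LL$ of intensity $\frac12$ is the Poisson process with intensity measure $\frac12\mu^{\R^3}$ \cite{LW04}. It is invariant under translations and Brownian scaling. A \emph{chain} is a finite sequence of loops in which consecutive loops intersect. A \emph{cluster} is the union of all loops that can be reached from a given loop by chains. We write $A\lra A'$ if some chain of $\LL$ meets both $A$ and $A'$; this is the notion of connection used in \cite[Section 4.2]{CD} and \cite{JL,G1}. Let $B(r)$ be the open ball of radius $r$ around the origin, and let $S(r)$ be its boundary.

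On the lattice, intensity $\frac12$ is tied to the Gaussian free field (GFF). By a \emph{network} we mean a finite set $V\subset\Z^3$ together with a number $\kappa\in[0,1]$. Its walk is killed at rate $\kappa$ and on leaving $V$, and its loop soup has intensity measure $\frac12e^{-\kappa T_\ell}\mathbf 1_{\ell\subset V}\,\mu^{\Z^3}(d\ell)$. Let $L_x$ be the total time that these loops spend at $x$. Declare an edge of $V$ open if some loop traverses it, and open each remaining edge $\{x,z\}$ independently with probability
\begin{equation}\label{eq:sprinkle}
1-\exp\big(-2\sqrt{L_xL_z}\big).
\end{equation}
Let $\CC_y\subset V$ be the open cluster of $y$. Extending Le Jan's isomorphism \cite{LJ}, Lupu \cite{Lupu} identified the open clusters with the sign clusters of the GFF on the metric graph, and with the loop clusters of that graph.

On the metric graph of $\Z^3$ the one-arm exponent is $\frac12$ \cite{DW,DPRone,CDone}, which corresponds to dimension $\frac52$. Werner \cite{Werner} conjectured that its clusters converge to those of $\LL$. Cai and Ding disproved this by means of the following theorem, of which we give a new proof.

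\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{thm:main}
There is an exponent $\zeta\in(\frac12,1]$ with the following properties.
\begin{enumerate}
\item $\PP\big(S(\epsilon)\lra S(1)\big)=\epsilon^{\zeta+o(1)}$ as $\epsilon\downarrow0$.
\item Let $x\in\R^3$ and $r_1,r_2>0$. Almost surely, every cluster of $\LL$ of diameter at least $r_2$ meets $x+B(r_1)$ in a set of upper box-counting dimension at most $3-\zeta$. Moreover, almost surely every cluster has upper box-counting dimension at most $3-\zeta<\frac52$.
\end{enumerate}
\end{theorem}

The difficulty is the strict inequality $\zeta>\frac12$. In \cite{CD}, and again in \cite[Section 10]{CDlimit}, it is proved by conditioning on a long arm in the metric graph and finding microscopic pivotal loops across many scales. The argument of \cite{CD} rests on sharp crossing estimates \cite{CDone}, the decoupling methods of \cite{CDquasi}, two-arm estimates \cite{CDtwo} and a second moment analysis of pivotal edges \cite{CDcut}. Jego and Lupu \cite{JL} proved independently that $\zeta$ exists, and Gao \cite{G1} showed that the closure of each cluster has Hausdorff dimension $3-\zeta$. Both papers refer to \cite{CD} for the strict inequality.

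We replace the study of pivotal loops by one inequality. For $A\subset V$, let $K(A)$ be the union of $A$ and all chains of the lattice loop soup that meet $A$. The extra edges \eqref{eq:sprinkle} play no part in $K(A)$. Let $h_K(y)$ be the probability that the walk of the network hits $K$ from $y$, and let $\cp$ be the usual capacity in $\Z^3$.

\begin{theorem}\label{thm:key}
There is an absolute constant $C$ such that for every network, every nonempty $A\subset V$ and every $y\in V$,
\begin{equation}\label{eq:key}
\E\bigg[\frac{h_{K(A)}(y)}{\sqrt{\cp K(A)}}\bigg]\le C\,\PP(\CC_y\cap A\neq\emptyset).
\end{equation}
\end{theorem}

To see why this produces a gap, take $A=\{0\}$, $\kappa=0$, $V$ large and $y$ far away. Then $h_K(y)$ is of order $\cp(K)/|y|$, and the right-hand side is of order $1/|y|$ by Lupu's two-point formula. So $\sqrt{\cp K(\{0\})}$ is integrable. In contrast, the capacity of the metric graph cluster exceeds $R$ with probability of order $R^{-1/2}$ \cite{DPRcap}, and its square root just fails to be integrable. In the continuum we will deduce that the one-arm probability is $o(\epsilon^{1/2})$. This is enough, because submultiplicativity bounds it from below by $c\epsilon^\zeta$ along a sequence.

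\begin{remark}[sources of the ideas]
To our knowledge Theorem \ref{thm:key} is new, although the abundance of microscopic contacts between large clusters, which it reflects, was discovered in \cite{CDcut}. Conditioning on a cluster and then using its boundary edges is familiar from \cite{DCT}, and was done for metric graph loop soups in \cite{CDL}. Lemma \ref{lem:identity} is a form of the exploration identities in \cite{LW18,DW,DPRcap,DPRone}. Fekete's lemma is used as in \cite{CD}, starting from a summed inequality in the spirit of \cite{JL}. The recursion in Section \ref{sec:strict}, which separates crossings with and without a large loop, follows \cite{G1}. The comparison with a killed soup in Lemma \ref{lem:small} appears, for metric graphs, in \cite{G2,RSZ}. We prove all these steps in the form that we need.
\end{remark}

\textbf{Organization.} Section \ref{sec:pre} states the results that we quote and proves three standard estimates. Section \ref{sec:cap} proves Theorem \ref{thm:key} and uses it to bound the probability that two large Brownian loops are connected. Section \ref{sec:arm} deduces Theorem \ref{thm:main}.

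\textbf{Constants.} We write $C$ and $c$ for positive absolute constants whose values may change, and $f\lesssim g$ for $f\le Cg$. Dependence on a parameter is shown by a subscript.

\section{Preliminaries}\label{sec:pre}

\textbf{Potential theory.} We use the following classical facts; see \cite{LL,Woess}. Let $G=G_V$ be the Green's function of a network, extended by zero outside $V$. For $A\subset V$ we have $h_A=Ge_A$, where $e_A\ge0$ is the equilibrium measure. Its total mass is
\[
\Cp A=\min\big\{\mathcal E(g)+\kappa\|g\|_2^2:\ g=1\text{ on }A,\ g=0\text{ off }V\big\},
\]
where $\mathcal E(g)$ is the sum of $|g(x)-g(z)|^2$ over the edges of $\Z^3$. Hence $\Cp A\lesssim r+\kappa r^3$ if $r\ge1$, $A\subset B(r)$ and $V\supset B(2r)\cap\Z^3$. By the symmetry of $G$,
\begin{equation}\label{eq:sweep}
\langle e_W,h_D\rangle=\langle h_W,e_D\rangle=\Cp D\ge\cp D\qquad\text{for }D\subset W\subset V.
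\end{equation}
The corresponding objects for the walk on $\Z^3$ without killing are denoted by $G^0$, $h_A^0$, $e^0_A$ and $\cp A=\mathcal E(h^0_A)$. One has $G^0(x,z)\lesssim(1+|x-z|)^{-1}$ and $\frac17\le G(y,y)\le G^0(0,0)<1$. For nonempty $A\subset B(r)$ with $r\ge1$, one has $1\le\cp A\lesssim r$. Finally, the Sobolev inequality $\|g\|_6^2\lesssim\mathcal E(g)$ holds for all $g$ vanishing at infinity.

For a finite $K\subset\Z^3$ and $x,x'\in K$, the mass of the excursions from $x$ to $x'$ outside $K$ is
\[
b_K(x,x'):=\sum_{z\sim x,\ z'\sim x'}G^0_{\Z^3\setminus K}(z,z').
\]

\begin{lemma}\label{lem:exc}
For every $D\subset K$ and $r>0$,
\[
\sum_{x,x'\in D:\ |x-x'|\ge r}b_K(x,x')\lesssim \cp D+r^{-2}(\cp D)^3.
\]
\end{lemma}

\begin{proof}
Let $g\in\ell^2(\Z^3)$, and let $H$ be the harmonic extension of $g|_K$ that vanishes at infinity. For $x\in K$ we have
\[
-\Delta H(x)=e^0_K(x)g(x)+\sum_{x'\in K}\big(b_K(x,x')+\mathbf 1_{x\sim x'}\big)\big(g(x)-g(x')\big).
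\]
The Dirichlet principle and summation by parts give
\begin{equation}\label{eq:trace}
\mathcal E(g)\ge\mathcal E(H)\ge\tfrac12\sum_{x,x'\in K}b_K(x,x')\,|g(x)-g(x')|^2.
\end{equation}
The function $w=(h^0_D)^3$ equals $1$ on $D$. It satisfies $\mathcal E(w)\le9\cp D$, and $\|w\|_2^2\lesssim(\cp D)^3$ by the Sobolev inequality. Apply \eqref{eq:trace} to $g(x)=w(x)e^{\mathrm i\theta\cdot x/r}$ and average over a standard Gaussian vector $\theta$. On the left, $\E\,\mathcal E(g)\lesssim\mathcal E(w)+r^{-2}\|w\|_2^2$. On the right, $\E|g(x)-g(x')|^2\ge2(1-e^{-1/2})$ whenever $x,x'\in D$ and $|x-x'|\ge r$.
\end{proof}

\textbf{Lupu's coupling.} The metric graph of a network is obtained by replacing its edges by intervals. Its GFF $\phi$ is a continuous centered Gaussian field whose covariance on $V$ is $G$. We quote two facts from \cite[Sections 2 and 3]{Lupu}. They are all that we use about metric graphs.
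\begin{enumerate}
\item[(a)] The field can be coupled with the loop soup and the open edges so that $\phi_x^2=2L_x$ on $V$, and an edge is open exactly when $\phi$ has no zero on it.
\item[(b)] (Strong Markov property.) Let $\widetilde\CC_y$ be the closure of the component of $\{\phi\ne0\}$ that contains $y$. Given $\widetilde\CC_y$ and the values of $\phi$ on it, the rest of the field is centered Gaussian. Its covariance $G'$ is the Green's function of the metric graph diffusion killed on $\widetilde\CC_y$.
\end{enumerate}
The vertex set of $\widetilde\CC_y$ is $\CC_y$, so $0\le G'\le G_{V\setminus D}\le G$ pointwise on $V\times V$ for every $D\subset\CC_y$.

\textbf{Loops that cross an annulus.} The next estimate is well known (see \cite{CS,JL}). We include a direct proof.

\begin{lemma}\label{lem:cross}
For $0<\epsilon\le\frac12$, the $\mu^{\R^3}$-mass of the loops that meet both $S(\epsilon)$ and $S(1)$ lies between $c\epsilon$ and $C\epsilon$.
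\end{lemma}

\begin{proof}
For the lower bound, keep only the loops with root in $B(2)\setminus B(1)$ and duration in $[1,2]$. A Brownian motion from such a root hits $S(\epsilon)$ by time $\frac12$ with probability at least $c\epsilon$. The density for returning to the root in the remaining time is at least $c$.

For the upper bound, let $\beta_t$ be a bridge from $0$ to $0$ of duration $t$, and let $v_t$ be the volume of its $\epsilon$-neighborhood. Cutting $\beta_t$ into $\lceil t/\epsilon^2\rceil$ pieces of equal duration shows that $\E[v_t^2]^{1/2}\lesssim\epsilon(1+t)$. Also $\PP(\diam\beta_t\ge\frac12)\lesssim1\wedge t^4$. Integrating out the root and applying Cauchy--Schwarz, we bound the mass by
\[
\int_0^\infty t^{-5/2}\,\E\big[v_t;\ \diam\beta_t\ge\tfrac12\big]\,dt\lesssim\epsilon\int_0^\infty t^{-5/2}(1+t)(1\wedge t^2)\,dt\lesssim\epsilon.\qedhere
\]
\end{proof}

\textbf{From the lattice to the continuum.} For a bounded open set $U\subset\R^3$ and $0<s<t<\infty$, let $\Lambda(U;s,t)$ be the set of loops contained in $U$ with duration in $(s,t)$. For two disjoint sets $\Lambda,\Lambda'$ of this form, $\Lambda\lra\Lambda'$ is the event that some chain of the soup contains a loop from each.

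For $\rho>0$ and $m\ge0$, let $\PP^{\rho,m}$ be the law of the soup with intensity measure $\frac12e^{-m^2T_\ell}\mathbf 1_{\ell\subset B(\rho)}\,\mu^{\R^3}(d\ell)$. For integers $n>m$, let $\PP_n^{\rho,m}$ be the law of the soup of the network
\begin{equation}\label{eq:network}
V=B(\rho n)\cap\Z^3,\qquad\kappa=m^2/n^2,
\end{equation}
after space is divided by $n$ and time by $n^2$.

\begin{lemma}\label{lem:limit}
$\PP^{\rho,m}(\Lambda\lra\Lambda')\le\liminf_{n\to\infty}\PP_n^{\rho,m}(\Lambda\lra\Lambda')$.
\end{lemma}

\begin{proof}
Chains are finite, so it suffices to fix $\delta>0$ and use only loops with duration in $[\delta,1/\delta]$ and root in $B(\rho)$. On such loops the rescaled lattice loop measures are finite and converge weakly to $\mu^{\R^3}$, by the local central limit theorem and the invariance principle for bridges (\cite{SS} gives a quantitative version). We may therefore couple the corresponding finite Poisson processes so that the loops converge uniformly, together with their durations. Membership in $\Lambda$ or $\Lambda'$ and containment in $B(\rho)$ are open conditions. It remains to show that intersections persist. For this it suffices to prove that the mass of the pairs of such lattice loops inside $B(\rho)$ that are disjoint, but within distance $\eta$, tends to $0$ as $n\to\infty$ and then $\eta\downarrow0$.

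Let $p$ be the largest probability that two independent rescaled walks, started within distance $\eta$, have disjoint ranges up to time $\delta/4$. Two walks on $\Z^3$ started in a ball of radius $r\ge1$ have intersecting ranges before they leave the concentric ball of radius $Cr$ with probability at least $c$ \cite[Section 3.3]{Law91}. Applying this at successive scales shows that $p\to0$ in the above limit.

The loop measure is invariant under rerooting, so at the cost of a factor $16$ we may assume that the close points lie in the first quarters of the two loops. The first half of a bridge has bounded density with respect to the walk. It is thus enough to show that for independent rescaled walks $X,X'$ and times $u,u'\ge\delta/4$,
\[
\PP\big(\operatorname{dist}(X[0,u],X'[0,u'])\le\eta,\ X[0,2u]\cap X'[0,2u']=\emptyset\big)\le2\sqrt p.
\]
We use a weak form of the hittability argument of \cite{Law96}. Given $X'$, call a point \emph{trapped} if a fresh walk started there and run for time $\delta/4$ misses $X'[0,2u']$ with probability at most $\sqrt p$. First condition on $X$, and stop $X'$ when it comes within $\eta$ of a point $x\in X[0,u]$. If this happens by time $u'$, then by Markov's inequality $x$ fails to be trapped with probability at most $\sqrt p$. Next condition on $X'$, and stop $X$ at its first trapped point. If this happens by time $u$, then $X[0,2u]$ misses $X'[0,2u']$ with probability at most $\sqrt p$. Adding the two bounds proves the claim.
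\end{proof}

\section{Capacity of discrete loop clusters}\label{sec:cap}

The plan for Theorem \ref{thm:key} is as follows. Given $K=K(A)$, the loops outside $K$ form the soup of a smaller network, and we want its sign cluster at $y$ to reach the neighbors of $K$. Lemma \ref{lem:identity} gives an exact relation between the amount of field that the cluster carries next to $K$ and the mass of the excursions from $K$ that it intercepts. Excursions of size $r$ will contribute at most $C\sqrt r\,h_K(y)$ to the mean of this mass. These bounds are summable over small dyadic scales, and the relation then forces the cluster to reach the neighbors of $K$.

\subsection{An identity for the sign cluster}
Fix a network and $y\in V$. With $G'$ as in (b), define for $f:V\to[0,\infty)$
\[
M_f:=\sum_{z\in\CC_y}f(z)|\phi_z|,\qquad Q_f:=\langle f,(G-G')f\rangle.
\]

\begin{lemma}\label{lem:identity}
For every $f\ge0$,
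\begin{equation}\label{eq:identity}
\E\big[1-e^{-M_f-Q_f/2}\big]=\PP\big(|\phi_y|\le Gf(y)\big).
\end{equation}
Consequently, for every $r>0$ and $W\subset V$,
\begin{align}
\E[Q_f\wedge r]&\lesssim\sqrt r\;Gf(y),\label{eq:trunc}\\
\E[\cp(\CC_y\cap W)]&\lesssim\sqrt{\Cp W}\;h_W(y).\label{eq:capW}
\end{align}
\end{lemma}

\begin{proof}
Under the conditioning in (b), on the event $\{\phi_y>0\}$, the variable $\langle f,\phi\rangle$ is Gaussian with mean $M_f$ and variance $\langle f,Gf\rangle-Q_f$. By this and the Cameron--Martin formula,
\[
\E\big[e^{-M_f-Q_f/2};\,\phi_y>0\big]=\E\big[e^{-\langle f,\phi\rangle-\langle f,Gf\rangle/2};\,\phi_y>0\big]=\PP\big(\phi_y>Gf(y)\big).
\]
The symmetry $\phi\mapsto-\phi$ gives \eqref{eq:identity}. To get \eqref{eq:trunc}, apply \eqref{eq:identity} to $f/\sqrt r$, and use $M_f\ge0$ and $G(y,y)\ge\frac17$.

For \eqref{eq:capW}, take $f=e_W$ and $D=\CC_y\cap W$. Since $Gf=1$ on $D$, the Markov property of the walk gives $(G-G_{V\setminus D})f=h_D$. Hence, by \eqref{eq:sweep},
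\[
\cp D\le\langle e_W,h_D\rangle\le Q_f\le\langle f,Gf\rangle=\Cp W.
\]
Now use \eqref{eq:trunc} with $r=\Cp W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Fix a possible value $K$ of $K(A)$, and put $R=\cp K\ge1$ and $h=h_K(y)$. Every vertex of $K$ is joined to $A$ by open edges, so it suffices to prove
\begin{equation}\label{eq:goal}
\PP\big(\CC_y\cap K\ne\emptyset\mid K(A)=K\big)\ge c\,h/\sqrt R.
\end{equation}
This is clear if $y\in K$, so assume $y\notin K$.

The event $\{K(A)=K\}$ depends only on the loops that meet $K$ and make at least one jump. Given this event, the loops avoiding $K$ and the open edges inside $V\setminus K$ are therefore distributed as those of the network $(V\setminus K,\kappa)$. In the rest of the proof, $\phi$, $G'$, $M_f$ and $Q_f$ refer to this smaller network, and $\CC$ is its open cluster of $y$.

For $D\subset K$ and $z\in V\setminus K$, let $f_D(z)$ be the number of neighbors of $z$ in $D$. Then
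\[
\omega(D):=G_{V\setminus K}f_D(y)
\]
is the probability that the walk from $y$ first enters $K$ at a point of $D$. Thus $\omega$ is a measure of total mass $h$. Write $M=M_{f_K}$ and $Q=Q_{f_K}$.

\smallskip
\textbf{Step 1: $\E[Q]\lesssim\sqrt R\,h$.} We have $Q_{f_D}=\sum_{x,x'\in D}\gamma(x,x')$, where
\[
0\le\gamma(x,x'):=\sum_{z\sim x,\ z'\sim x'}(G_{V\setminus K}-G')(z,z')\le b_K(x,x').
\]
Suppose that $\cp D\lesssim r$. The sum of $\gamma$ over the pairs in $D$ at distance at least $r$ is at most $Q_{f_D}$, and it is at most $Cr$ by Lemma \ref{lem:exc}. So \eqref{eq:trunc} yields
\begin{equation}\label{eq:scale}
\E\sum_{x,x'\in D:\ |x-x'|\ge r}\gamma(x,x')\lesssim\sqrt r\,\omega(D).
\end{equation}
We now sort the pairs $(x,x')\in K\times K$ by their distance.
\begin{itemize}
\item The pairs with $|x-x'|\ge R$ contribute at most $C\sqrt R\,h$ to $\E[Q]$, by \eqref{eq:scale} with $D=K$.
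\item Let $r\in\{1,2,4,\dots\}$ with $r\le R$. Each pair with $r\le|x-x'|<2r$ lies in one of the sets $D=K\cap(v+[-3r,3r]^3)$, $v\in r\Z^3$. These sets have capacity at most $Cr$ and bounded overlap. By \eqref{eq:scale}, such pairs contribute at most $C\sqrt r\,h$.
\item Since $\gamma(x,x)=Q_{f_{\{x\}}}\le C$, the diagonal contributes at most $Ch$, by \eqref{eq:trunc}.
\end{itemize}
Summing the geometric series in $r$ completes this step.

\smallskip
\textbf{Step 2: $\E[1-e^{-M}]\ge ch/\sqrt R$.} For $0<\lambda\le1$, apply \eqref{eq:identity} to $\lambda f_K$. By Step 1,
\[
\E[1-e^{-M}]\ge\E[1-e^{-\lambda M}]\ge\PP(|\phi_y|\le\lambda h)-\tfrac12\lambda^2\E[Q]\ge c\lambda h-C\lambda^2\sqrt R\,h.
\]
Take $\lambda$ to be a small multiple of $R^{-1/2}$.

\smallskip
\textbf{Step 3: opening an edge to $K$.} For $x\in K$, let $L_x^\circ\le L_x$ be the total duration of the loops that stay at $x$, and put $\xi_x=1\wedge\sqrt{2L_x^\circ}$. These loops are unaffected by the conditioning and independent of the smaller network. The variable $L^\circ_x$ has the Gamma law with shape $\frac12$ and rate $6+\kappa$, so $\E[\xi_x]\ge c$.

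Let $a_x=\sum_{z\in\CC,\,z\sim x}|\phi_z|$, so that $\sum_{x\in K}a_x=M$. Given all the loops and the edges inside $V\setminus K$, by \eqref{eq:sprinkle} and (a) some edge between $\CC$ and $K$ is open with probability at least
\[
1-e^{-\sum_x\xi_xa_x}\ge\frac{\sum_x\xi_xa_x}{M}\,(1-e^{-M})\qquad\text{on }\{M>0\},
\]
where the inequality follows from concavity. Averaging over $(\xi_x)$ and using Step 2 proves \eqref{eq:goal}.\qed

\subsection{Connections between two large loops}

\begin{proposition}\label{prop:two}
\textup{(1)} Let $N>1$ and $\Lambda_j=\Lambda(B(2^jN);4^j/N,4^jN)$ for $j\ge0$. Then
\[
\sum_{j:\ 2^j\ge N}2^{j/2}\,\PP(\Lambda_0\lra\Lambda_j)<\infty.
\]
\textup{(2)} Let $U,U'\subset B(3)$ be open sets at distance at least $d>0$. For $0<s<t$ and $m\ge1$,
\[
\PP^{6,m}\big(\Lambda(U;s,t)\lra\Lambda(U';s,t)\big)\lesssim s^{-3}m^3e^{-cmd}.
\]
\end{proposition}

\begin{proof}
We work in the network \eqref{eq:network}. Let $\Lambda=\Lambda(U;s,t)$ with $U\subset B(r)$ and $r\ge1$. Put $U_n=nU\cap\Z^3$, and let $\nu_\Lambda$ be the restriction of $\mu^{\Z^3}$ to the loops whose rescaling belongs to $\Lambda$. A bridge that hits a set does so in one of its two halves, and $p_u(\cdot,\cdot)\lesssim u^{-3/2}$. Hence for every $D\subset\Z^3$,
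\begin{equation}\label{eq:hit}
\nu_\Lambda(\ell\cap D\ne\emptyset)\lesssim\int_{sn^2}^\infty\frac{du}{u^{5/2}}\sum_{x\in U_n}h^0_{D\cap U_n}(x)\lesssim\frac{r^2}{s^{3/2}n}\,\cp(D\cap U_n).
\end{equation}
The last step uses $\sum_{x\in U_n}G^0(x,z)\lesssim(rn)^2$.

Suppose that $U_n\subset V$. Integrate \eqref{eq:key} with $A=\ell$ against $\nu_\Lambda(d\ell)$, and bound the right-hand side by \eqref{eq:hit} and \eqref{eq:capW}. This gives
\[
\int\E\bigg[\frac{h_{K(\ell)}(y)}{\sqrt{\cp K(\ell)}}\bigg]\nu_\Lambda(d\ell)\lesssim\frac{r^2}{s^{3/2}n}\sqrt{\Cp U_n}\;h_{U_n}(y).
\]
Now sum against $e_W(y)$ for a set $W\subset V$. We have $\langle e_W,h_K\rangle\ge\cp(K\cap W)$ by \eqref{eq:sweep}, and $\langle e_W,h_{U_n}\rangle=\langle h_W,e_{U_n}\rangle$. Therefore
\begin{equation}\label{eq:master}
\int\E\bigg[\frac{\cp(K(\ell)\cap W)}{\sqrt{\cp K(\ell)}}\bigg]\nu_\Lambda(d\ell)\lesssim\frac{r^2}{s^{3/2}n}\,(\Cp U_n)^{3/2}\max_{U_n}h_W.
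\end{equation}
On the other hand, the Mecke formula for Poisson processes gives, for disjoint $\Lambda$ and $\Lambda'$,
\begin{equation}\label{eq:mecke}
\PP_n^{\rho,m}(\Lambda\lra\Lambda')\le\int\E\big[\nu_{\Lambda'}\big(\{\ell':\ell'\cap K(\ell)\ne\emptyset\}\big)\big]\,\nu_\Lambda(d\ell).
\end{equation}

(1) Take $m=0$ and $\rho\ge2N$. With $W=V$, the bound \eqref{eq:master} reads
\[
\int\E\sqrt{\cp K(\ell)/n}\;\nu_{\Lambda_0}(d\ell)\le C_N.
\]
By \eqref{eq:hit}, the $\nu_{\Lambda_j}$-mass of the loops that meet $K$ is at most $C_N\min\{1,2^{-j}\cp K/n\}$. Since $\sum_{j\ge0}2^{j/2}\min\{1,2^{-j}v\}\lesssim\sqrt v$ for $v>0$, it follows from \eqref{eq:mecke} that
\[
\sum_{j:\ 2^j\ge N}2^{j/2}\,\PP_n^{\rho,0}(\Lambda_0\lra\Lambda_j)\le C_N.
\]
Let $n\to\infty$, using Lemma \ref{lem:limit} and Fatou's lemma, and then let $\rho\to\infty$.

(2) Take $\rho=6$ and $W=U_n'$. Then $\cp K(\ell)\lesssim n$ and $\Cp U_n\lesssim m^2n$. A walk killed at rate $m^2/n^2\le1$ travels distance $dn$ with probability at most $Ce^{-cmd}$, by the exponential martingales of its coordinates. So $h_W\lesssim e^{-cmd}$ on $U_n$. By \eqref{eq:hit} and \eqref{eq:master}, the right-hand side of \eqref{eq:mecke} is at most
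\[
C(s^{3/2}n)^{-2}\,n^{1/2}(m^2n)^{3/2}e^{-cmd}=Cs^{-3}m^3e^{-cmd}.
\]
Lemma \ref{lem:limit} concludes the proof.
\end{proof}

\section{The one-arm exponent and the dimension bound}\label{sec:arm}

We prove Theorem \ref{thm:main} in three parts: the existence of $\zeta$, the inequality $\zeta>\frac12$, and the bound on the dimension. Put $q_n=\PP(S(1)\lra S(2^n))$ for $n\ge1$, and $q_n=1$ for $n\le0$. This sequence is nonincreasing, and $q_n\ge c2^{-n}$ for $n\ge0$ by Lemma \ref{lem:cross}. Let $\LL_k$ consist of the loops of $\LL$ that meet the annulus $\mathcal A_k=\{2^k\le|x|\le2^{k+1}\}$.

\subsection{Existence of the exponent}

\begin{lemma}\label{lem:split}
If $0\le k<n$ and the event $\mathsf E$ depends only on $\LL_k$, then
\[
\PP\big(S(1)\lra S(2^n),\ \mathsf E\big)\le\sum_{i,j\ge1}\min\{\PP(\mathsf E),C2^{-i-j}\}\;q_{k-i}\,q_{n-k-1-j}.
\]
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the least positive integers such that no loop of $\LL_k$ meets $S(2^{k-I})$ or $S(2^{k+1+J})$. If $I=i\ge2$, some loop meets $S(2^{k-i+1})$ and $S(2^k)$. If $J=j\ge2$, some loop meets $S(2^{k+1})$ and $S(2^{k+j})$. Counting separately the cases where these loops are equal and distinct, we get $\PP(I=i,J=j)\lesssim2^{-i-j}$ from Lemma \ref{lem:cross}.

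Consider a chain from $S(1)$ to $S(2^n)$. If $k-I>0$, the loops before its first loop from $\LL_k$ lie in $B(2^k)$ and join $S(1)$ to $S(2^{k-I})$. If $k+1+J<n$, the loops after its last loop from $\LL_k$ avoid $\overline{B(2^{k+1})}$ and join $S(2^{k+1+J})$ to $S(2^n)$. The loops in these two regions and $\LL_k$ are three independent families. Condition on $\LL_k$ and use scale invariance.
\end{proof}

Define $\zeta:=\liminf_n(-\frac1n\log_2q_n)\in[0,1]$. We claim that
\begin{equation}\label{eq:fekete}
q_n=2^{-\zeta n+o(n)}\qquad\text{and}\qquad\limsup_{n\to\infty}2^{\zeta n}q_n>0.
\end{equation}
If $\zeta=1$, this follows from $q_n\ge c2^{-n}$. Otherwise fix $s\in(\zeta,1)$ and put $u_n=\max_{k\le n}2^{sk}q_k\ge1$ for $n\ge0$. Apply Lemma \ref{lem:split} with $\mathsf E$ the sure event. For $a\ge0$ and $b\ge1$ it gives
\[
2^{s(a+b)}q_{a+b}\lesssim\sum_{i,j\ge1}2^{-(1-s)(i+j)}u_au_b.
\]
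As $(u_n)$ is nondecreasing, it follows that $u_{a+b}\le C_su_au_b$. The definition of $\zeta$ gives $\limsup_n\frac1n\log_2u_n=s-\zeta>0$. Thus, by Fekete's lemma,
\[
u_n=2^{(s-\zeta)n+o(n)}\qquad\text{and}\qquad C_su_n\ge2^{(s-\zeta)n}.
\]
Let $k_n\le n$ attain the maximum in $u_n$. Then $u_{k_n}=u_n$, so the first relation forces $k_n/n\to1$, and the second gives $q_{k_n}\ge C_s^{-1}2^{-\zeta k_n}$. Since $(q_n)$ is monotone, this proves \eqref{eq:fekete}. By monotonicity and scaling, $\PP(S(\epsilon)\lra S(1))=\epsilon^{\zeta+o(1)}$.

\subsection{The strict inequality $\zeta>\frac12$}\label{sec:strict}

Say that a chain \emph{crosses} a closed annulus if it meets both boundary spheres and each of its loops meets the annulus. Every chain that meets both spheres contains a crossing chain. We need to know that a crossing chain usually contains a large loop.

\begin{lemma}\label{lem:small}
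The probability that $\mathcal A_0$ is crossed by a chain of loops of $\LL$ with durations less than $t$ tends to $0$ as $t\downarrow0$.
\end{lemma}

We first finish the argument assuming this lemma. With $\Lambda_k$ as in Proposition \ref{prop:two}, let $\mathsf E_k$ be the event that $\mathcal A_k$ is crossed by a chain with no loop in $\Lambda_k$. It depends only on $\LL_k$, and by scaling $\sigma:=\PP(\mathsf E_k)$ does not depend on $k$. Only finitely many loops of $\LL_0$ leave $B(4)$, by Lemma \ref{lem:cross}, and only finitely many loops in $B(4)$ have duration above $1$. So with probability tending to $1$ as $N\to\infty$, all loops of $\LL_0$ lie in $B(N)$ and have duration less than $N$. Together with Lemma \ref{lem:small}, this shows that $\sigma\to0$ as $N\to\infty$.

Let $2^{n-1}\ge N$. If $S(1)\lra S(2^n)$ and neither $\mathsf E_0$ nor $\mathsf E_{n-1}$ occurs, then $\Lambda_0\lra\Lambda_{n-1}$. Apply Lemma \ref{lem:split} with $k=0$ and with $k=n-1$, and use $\min\{\sigma,v\}\le\sigma^{1/4}v^{3/4}$. For $x_n:=2^{n/2}q_n$ we obtain
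\begin{equation}\label{eq:rec}
x_n\le2^{n/2}\,\PP(\Lambda_0\lra\Lambda_{n-1})+C\sigma^{1/4}\sum_{j\ge1}2^{-j/4}x_{n-j}.
\end{equation}
Fix $N$ so large that the coefficients of the $x_{n-j}$ sum to at most $\frac12$. The first term on the right tends to $0$ by Proposition \ref{prop:two}(1), and $x_n\le1$ for $n\le0$. By induction $(x_n)$ is bounded. Then \eqref{eq:rec} gives $\limsup x_n\le\frac12\limsup x_n$, so $2^{n/2}q_n\to0$. By the second part of \eqref{eq:fekete}, $\zeta>\frac12$.

It remains to prove Lemma \ref{lem:small}. A version of it is derived in \cite{G1} from the decay of $q_n$, which is taken there from \cite{CD}. The following argument does not assume this decay.

\begin{proof}[Proof of Lemma \ref{lem:small}]
We first show that short loops rarely connect two loops that are not too short. Let $0<t<1$, and let $U,U'\subset B(3)$ be open sets at distance at least $d>0$. Let $\mathcal S$ be the set of loops in $B(3)$ with duration less than $t$. Let $\mathsf F=\mathsf F(U,U',t)$ be the event that $\Lambda(U;t^2,t)\lra\Lambda(U';t^2,t)$ by a chain of loops in $\mathcal S$.

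Take $m=t^{-1/8}$, so that $m^2t\le1$. For the soups restricted to $\mathcal S$, the density of $\PP$ with respect to $\PP^{6,m}$ has second moment
\[
\exp\Big(\frac12\int_{\mathcal S}\big(e^{m^2T_\ell}-1\big)^2e^{-m^2T_\ell}\,\mu^{\R^3}(d\ell)\Big)\le\exp\Big(Cm^4\int_0^tu^{2}\,\frac{du}{u^{5/2}}\Big)\le C.
\]
(One may first discard the loops of duration below $\delta$, which makes the intensities finite, and let $\delta\downarrow0$ in the next display.) By Cauchy--Schwarz and Proposition \ref{prop:two}(2),
\begin{equation}\label{eq:F}
\PP(\mathsf F)\lesssim\PP^{6,m}(\mathsf F)^{1/2}\lesssim t^{-4}\exp(-cd\,t^{-1/8}).
\end{equation}

Next we find such an event inside any crossing by short loops. Let $t<3^{-8}$, and put $t_k=t^{2^k}$ and $d_k=3^{-k}$. Then $t_k^{1/4}<d_k/9$ for all $k\ge0$. The diameter of a bridge has Gaussian tails, so the loops that meet $\mathcal A_0$ and satisfy $T_\ell<1$ and $\diam\ell>T_\ell^{1/4}$ have finite mass. Hence, outside an event whose probability vanishes as $t\downarrow0$, every $\ell\in\LL_0$ with $T_\ell<t$ has $\diam\ell\le T_\ell^{1/4}$. We assume this, and also that no duration equals any $t_k$.

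Give $\mathcal A_0$ level $0$. Give level $k+1$ to the inner and outer thirds, in the radial direction, of each annulus of level $k$. There are $2^k$ annuli of level $k$, each of width $d_k$. Suppose that a chain with durations less than $t$ crosses $\mathcal A_0$. Since the chain is finite, there is a largest $k$ for which some of its loops, all with durations less than $t_k$, form a chain crossing an annulus $\{a\le|x|\le a+d_k\}$ of level $k$.

By maximality, the inner and outer thirds of this annulus are each met by a loop of the smaller chain with duration in $(t_k^2,t_k)$. These two loops have diameter less than $d_k/9$. Therefore $\mathsf F(U,U',t_k)$ occurs with
\[
U=B(a+\tfrac49d_k),\qquad U'=B(3)\setminus\overline{B(a+\tfrac59d_k)}.
\]
By \eqref{eq:F}, the probability that this happens for some annulus is at most
\[
C\sum_{k\ge0}2^k\,t_k^{-4}\exp\big(-c\,3^{-k}t_k^{-1/8}\big),
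\]
which tends to $0$ as $t\downarrow0$.
\end{proof}

\subsection{The dimension of the clusters}

Fix $x$, $r_1$ and $r_2$. Let $Z_k$ be the number of dyadic cubes of side $2^{-k}$ that meet both $x+B(r_1)$ and a cluster of diameter at least $r_2$. If $k$ is large and $z$ is the center of such a cube, then $z+S(2^{-k})\lra z+S(r_2/3)$. Hence $\E[Z_k]\le2^{(3-\zeta)k+o(k)}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\limsup_{k\to\infty}\tfrac1k\log_2Z_k\le3-\zeta.
\]
This is the first assertion of Theorem \ref{thm:main}(2). Since $q_n\to0$, almost surely all clusters are bounded. Letting $r_1\to\infty$ and $r_2\downarrow0$ along sequences gives the second assertion, and Theorem \ref{thm:main} is proved.\qed

\end{document}
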